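\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sing}{\operatorname{sing}}

\title{The periodic Floer homology of a twist via the $U$ map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Sullivan computed the periodic Floer homology of a twist on a cylinder by first determining the differential. We give a shorter proof using the $U$ map. One count of holomorphic spheres shows that $U$ removes a corner from a lattice polygon. Since $U$ is null-homotopic on the cylinder, the homology then follows from one exact sequence. The spheres are found by making an explicit surface transverse to the flow holomorphic. The formula for the differential is recovered as a corollary.
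\end{abstract}

\section{Introduction}

Let $\phi$ be an area-preserving map of a compact surface, with mapping torus $Y$. Its periodic Floer homology (PFH) is built from finite collections of periodic orbits and from embedded holomorphic curves in $\R\times Y$ connecting them. The basic example is a perturbation of the twist
\[
\phi_0:[X_1,X_2]\times S^1\longrightarrow[X_1,X_2]\times S^1,\qquad (x,y)\longmapsto(x,y-x),
\]
where $S^1=\R/\Z$. The main theorem of Hutchings and Sullivan \cite[Thm.~3.1]{HS1} says that in each homology class containing a generator, the PFH of this map is $H_*(S^1;\Z/2)$, with explicit representatives.

\paragraph{Results}
We give a new proof of this theorem, stated below as Theorem~\ref{thm:main}, for all perturbations and almost complex structures allowed in \cite{HS1}. In Theorem~\ref{thm:diff} we deduce the description of the differential by rounding corners \cite[Thm.~3.5]{HS1}. The calculations in \cite{HS1} for the torus and for higher genus surfaces build on these two theorems, and we do not revisit them.

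\paragraph{Earlier work}
The proof in \cite{HS1} starts from Taubes's classification of thrice-punctured spheres in $\R\times S^1\times S^2$ \cite{T}. It transfers these spheres to the perturbed flow by Morse--Bott gluing, and uses bifurcation analysis to show that their count is invariant under deformations and under $SL_2\Z$. The remaining coefficients come from $\delta^2=0$ by an induction on lattice triangles, and the homology from a spectral sequence. The formula for the differential was extended in \cite{HS2,Ch,CGHS}, and the Morse--Bott foundations for \cite{HS2,Ch} were supplied by Yao \cite{Y}. The algebra was simplified in \cite[\S5]{HS2}, taking that formula as given.

\paragraph{Remarks on the proofs}
None of the steps just listed is needed here. Generators correspond to convex lattice paths. Removing a corner from a path gives a long exact sequence, and we have to show that one map in it vanishes. This follows once the transpose of the $U$ map is known to remove the corner, because $U$ is null-homotopic: its base point can be moved to the boundary.

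What remains is to show that exactly one sphere with prescribed ends passes through a generic point. Uniqueness is an intersection number. For existence, we write down a surface transverse to the flow and choose an almost complex structure which makes it holomorphic. Automatic transversality and compactness then carry it to the given structure. This treats all corners at once and involves no gluing.

Several ingredients are borrowed. Lemmas~\ref{lem:index} and~\ref{lem:energy} and formula \eqref{eq:ind} are from \cite{HS1}, and are reproved here; the first is proved by counting crossings of graphs, as in \cite{Ch}. The exact sequence, the cycles $E_\Lambda$ and $H_\Lambda$, and a combinatorial $U$ map which rounds a corner appear in \cite{HS2}. Our surface is assembled like the Birkhoff sections of Dehornoy \cite[\S3]{D}; see also \cite{CR}. Deforming holomorphic curves by automatic transversality and neck stretching is the method of finite energy foliations \cite{HWZ}, and transverse surfaces are made holomorphic in \cite{A,HSW}. What is new is to obtain the $U$ coefficient in this way and to deduce the rest from it. The outside inputs are the general facts in Section~\ref{sec:review} and the Floer homology of a single circle of orbits.

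\section{Review of periodic Floer homology}\label{sec:review}

All homology has $\Z/2$ coefficients. The mapping torus $Y$ has a circle coordinate $t$, a vertical tangent bundle $V$, a closed $2$-form $\omega$, and a vector field $R$ with $\omega(R,\cdot)=0$ and $dt(R)=1$. Let $s$ be the coordinate on $\R$. An almost complex structure $J$ on $\R\times Y$ is \emph{admissible} if it is $\R$-invariant, sends $\partial_s$ to $R$, and is tamed by $\omega+ds\wedge dt$. Then $\omega$ is positive on every complex line other than $\langle\partial_s,R\rangle$. We fix a bound $Q$ on the total period. As in \cite{HS1}, we take $J$ generic and $(\phi,J)$ locally linear near the orbits of period at most $Q$.

\paragraph{The chain complex}
An \emph{orbit set} is a formal product of embedded periodic orbits. It is a \emph{generator} if no hyperbolic factor is repeated. A \emph{current} from $\alpha$ to $\beta$ is a finite sum of somewhere injective holomorphic curves, whose outgoing ends ($s\to+\infty$) add up to $\alpha$ and whose incoming ends ($s\to-\infty$) add up to $\beta$. Given a trivialization $\tau$ of $V$ along the orbits, the relative and Fredholm indices are
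\[
I=c_\tau+Q_\tau+\mu_\tau(\alpha)-\mu_\tau(\beta),\qquad
\ind=-\chi+2c_\tau+\sum_{\text{outgoing}}\mu_\tau-\sum_{\text{incoming}}\mu_\tau .
\]
Here $c_\tau$ is the relative Chern number, $Q_\tau$ is the relative self-intersection number, and $\mu_\tau$ is the Conley--Zehnder index. A factor $\gamma^m$ of $\alpha$ contributes $\sum_{j\le m}\mu_\tau(\gamma^j)$ to $\mu_\tau(\alpha)$. The coefficient $\langle\delta\alpha,\beta\rangle$ counts currents from $\alpha$ to $\beta$ with $I=1$, modulo translation. We have $\delta^2=0$ by \cite{HT1}.

In the next two facts, $e$ is an elliptic orbit whose iterates of period at most $Q$ have $\mu_\tau=-1$.

\begin{fact}[{\cite[Thm.~1.7, \S\S4, 9]{H1}, \cite[\S2]{HT2}}]\label{f:low}
Let $C$ be a current between generators. Suppose that $I(C)=1$, or that $I(C)=2$ and $C$ passes through a fixed generic point. Then $C$ is the disjoint union of trivial cylinders $\R\times\gamma$, with multiplicities, and one connected embedded curve $C'$ with $\ind(C')=I(C')=I(C)$. The curve $C'$ has at most one outgoing end at $e$, and its incoming ends at $e$ have multiplicity one.
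\end{fact}

\begin{fact}[{\cite[\S\S3, 6, 8]{H1}, \cite[\S\S3.3, 5.1]{H2}}]\label{f:int}
Distinct connected somewhere injective curves satisfy
\[
2\sing(C)=\chi(C)+Q_\tau(C)+w_\tau(C)-c_\tau(C),\qquad
\#(C\cap C')=Q_\tau(C,C')+\ell_\tau(C,C').
\]
The left sides are nonnegative. They vanish exactly when $C$ is embedded, respectively disjoint from $C'$. The terms $w_\tau$ and $\ell_\tau$ are the writhe and linking number of the outgoing ends minus those of the incoming ends. At $e$, two outgoing ends of multiplicity $\lambda$ have linking number at most $-\lambda$, and two simple incoming ends have linking number at least $0$.
\end{fact}

\paragraph{The $U$ map}
For a generic point $z\in Y$, let $U_z$ count currents with $I=2$ through $(0,z)$. For a generic arc $\eta\subset Y$, let $K_\eta$ count the same currents as $\delta$, each weighted by its intersection number with $\R\times\eta$.

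\begin{fact}[{\cite[\S2.5]{HT2}}]\label{f:U}
If $\eta$ joins $z$ to $z'$, then $\delta K_\eta+K_\eta\delta=U_z+U_{z'}$.
\end{fact}

This is written in \cite{HT2} for contact forms. It rests on the same gluing theorem as $\delta^2=0$, which also holds for mapping tori; see \cite[Part II, \S1]{HT1} and \cite[\S2.4]{EH}.

\paragraph{Deforming curves}
We also use almost complex structures that are not $\R$-invariant, and flows whose orbits are Morse--Bott. An end at a Morse--Bott family is either \emph{fixed}, if its orbit is prescribed, or \emph{free}.

\begin{fact}[{\cite{BEHWZ}, \cite[\S9]{H1}}]\label{f:cpt}
Let $J_n$ be tame almost complex structures on $\R\times Y$. Suppose that outside at most two $s$-intervals of bounded length they agree with given admissible structures, and that on these intervals they converge, together with the taming forms, after translation. Consider connected genus zero $J_n$-curves with prescribed ends, a marked point and bounded energy, which stay away from $\partial Y$. Then a subsequence converges to a genus zero holomorphic building with the same ends.
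\end{fact}

\begin{fact}[{\cite[Thm.~1 and \S2]{W}}]\label{f:aut}
In an almost complex $4$-manifold with cylindrical ends, let $C$ be an immersed genus zero curve of Fredholm index $2$, all of whose fixed or free ends have odd Conley--Zehnder index. Then $C$ is regular, and its nonzero infinitesimal normal deformations vanish nowhere. Hence $C$ is also regular as a curve through a given point, and persists as such under small compactly supported changes of the almost complex structure.
\end{fact}

\section{PFH of a twist on a cylinder}

\subsection{Setup and statement of results}

Fix integers $P$ and $Q>0$, and real numbers $X_1\le X_2$ which are not fractions with denominator at most $Q$. Replacing $y$ by $xt-y$ identifies the mapping torus of $\phi_0$ with $Y=[X_1,X_2]\times T^2$, where
\[
R_0=\partial_t+x\,\partial_y,\qquad \omega_0=(dy-x\,dt)\wedge dx .
\]
We write classes in $H_1(Y)$ as $(p,q)=(\int dy,\int dt)$, and call $p/q$ the \emph{slope}. For primitive $w=(p,q)$ with $q>0$, the torus $x=p/q$ is filled by a circle of orbits in the class $w$.

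\paragraph{The perturbation}
Around the slopes $p/q\in[X_1,X_2]$ with $q\le Q$, take small disjoint closed intervals, called \emph{zones}. The complementary intervals are called \emph{gaps}. Let $\phi$ be a small Hamiltonian perturbation of $\phi_0$ in the zones. Thus $\omega=\omega_0+dF\wedge dt$, where $dF$ is supported over the zones. The assumption of \cite[\S3.1]{HS1} is that each of these circles splits into an elliptic orbit $e_w$ and a positive hyperbolic orbit $h_w$, that there are no other orbits of period at most $Q$, and that $e_w$ rotates by less than $1/Q$ of a turn. Trivialize $V$ by $\partial_x$. Then $c_\tau=0$, and since the rotation at $e_w$ is clockwise,
\[
\mu_\tau(e_w^j)=-1,\qquad \mu_\tau(h_w^j)=0\qquad(jq\le Q).
\]
So a connected curve of genus $g$, with $n_e$ incoming elliptic ends and $n_h$ hyperbolic ends in all, has
\begin{equation}\label{eq:ind}
\ind=2g-2+2n_e+n_h .
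\end{equation}
Fix any $J$ as in Section~\ref{sec:review}. We write $HP_*(X_1,X_2;P,Q)$ for the PFH in the class $(P,Q)$.

\paragraph{The generators}
Placing the classes of the factors of an orbit set $\alpha$ end to end, in order of decreasing slope, gives a convex lattice path $\Pa(\alpha)$ starting at $0$. Below, a \emph{path} is any path of this form with height at most $Q$. A generator is a path with each edge $\lambda w$ labeled $e$ or $h$, standing for $e_w^\lambda$ or $e_w^{\lambda-1}h_w$. Let $E_\Lambda$ be the path $\Lambda$ with all labels $e$, and let $H_\Lambda$ be the sum of the labelings of $\Lambda$ with exactly one $h$.

Let $L(\Lambda)$ be the set of lattice points in the convex hull of $\Lambda$. Write $\Lambda'\le\Lambda$ if the two paths have the same endpoints and $L(\Lambda')\subset L(\Lambda)$. A \emph{corner} is a vertex $c$ other than the endpoints. Its \emph{rounding} $\Lambda\setminus c$ is the path with $L(\Lambda\setminus c)=L(\Lambda)\setminus\{c\}$.

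If $P/Q\in[X_1,X_2]$, there is a largest path $\Lambda_{\max}$ ending at $(P,Q)$. It is the right boundary of the convex hull of the lattice points in the parallelogram with opposite vertices $0$ and $(P,Q)$ and sides of slopes $X_1$ and $X_2$.

\begin{theorem}\label{thm:main}
If $P/Q\notin[X_1,X_2]$, then $HP_*(X_1,X_2;P,Q)=0$. Otherwise
\[
HP_*(X_1,X_2;P,Q)\simeq H_*(S^1;\Z/2).
\]
One generator is the class of $E_{\Lambda_{\max}}$. The other is represented by every summand of $H_{\Lambda_{\max}}$.
\end{theorem}

\paragraph{The differential}
Let $\alpha=\gamma\alpha'$ and $\beta=\gamma\beta'$ be generators. Suppose that the $m$ factors of $\beta'$ have distinct slopes, that $\Pa(\alpha')$ is obtained by deleting the $m-1$ corners from $L(\Pa(\beta'))$, and that no factor of $\gamma$ has slope strictly between the extreme slopes of $\beta'$. We say that $\alpha$ comes from $\beta$ by \emph{rounding a corner} if $m=2$ and $\alpha'$ has one fewer hyperbolic factor than $\beta'$. We speak of \emph{double rounding} if $m=3$, all factors of $\beta'$ are hyperbolic, and all factors of $\alpha'$ are elliptic.

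\begin{theorem}\label{thm:diff}
\textup{(a)} If $\langle\delta\alpha,\beta\rangle=1$, then $\alpha$ comes from $\beta$ by rounding a corner or by double rounding.
\textup{(b)} If $\alpha$ comes from $\beta$ by rounding a corner, then $\langle\delta\alpha,\beta\rangle=1$.
\end{theorem}

\subsection{The relative index}

Let $A(\alpha)$ be the area of the convex hull of $\Pa(\alpha)$, and let $h(\alpha)$ be the number of hyperbolic factors. Define the \emph{degree} $|\alpha|=2\#L(\Pa(\alpha))-h(\alpha)$.

\begin{lemma}\label{lem:index}
For any relative homology classes from $\alpha$ to $\beta$,
\[
Q_\tau=2A(\beta)-2A(\alpha),\qquad I(\alpha,\beta)=|\beta|-|\alpha| .
\]
\end{lemma}

\begin{proof}
The choice of classes does not matter, because $H_2(Y)$ is generated by a torus disjoint from the orbits. In the $(s,x)$-plane, join a point on $\{s=0\}$ by straight legs to the slopes of the factors of $\alpha$ on $\{s=1\}$, and to those of $\beta$ on $\{s=-1\}$. Over each leg put a cylinder on a closed geodesic of $T^2$ in the class of the factor. Over the vertex put a $2$-chain in $T^2$ joining these up. Then $Q_\tau$ is the intersection number of this chain with a small translate in the $x$ direction.

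The two graphs cross once for each pair of factors of $\alpha$ with different slopes, and likewise for $\beta$. The orientation is $ds\wedge dt\wedge dy\wedge dx$. So a crossing of legs with classes $w,w'$ and derivatives $dx/ds=m,m'$ contributes $\operatorname{sign}(m'-m)\det(w,w')$. This is $-|\det(w,w')|$ for $\alpha$ and $+|\det(w,w')|$ for $\beta$. The sum of $|\det|$ over pairs of factors of $\alpha$ is $2A(\alpha)$, which proves the first formula.

Now $-\mu_\tau(\alpha)$ is the number of elliptic factors of $\alpha$. By Pick's theorem, $2A(\alpha)-\mu_\tau(\alpha)$ differs from $|\alpha|$ by a constant depending only on the endpoints of the path.
\end{proof}

\subsection{Positivity of slices}

The next lemma holds for $R$ and for $R_0$. It only requires that, over the gaps, $J\partial_s=R_0$ and $\omega_0$ is positive on the other complex lines. Every almost complex structure used below has this property.

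\begin{lemma}\label{lem:energy}
If $C$ is a holomorphic curve from $\alpha$ to $\beta$, then $\Pa(\alpha)\le\Pa(\beta)$. If the factors of $\alpha$ and of $\beta$ above some gap have the same total class, then $C$ misses that gap.
\end{lemma}

\begin{proof}
Put $\sigma_x(p,q)=p-xq$, and let $f_\alpha(x)$ be the maximum of $\sigma_x$ on $\Pa(\alpha)$. This maximum is attained at the sum $\alpha_{>x}$ of the factors of slope greater than $x$.

Let $\xi$ be a regular value of $x|_C$ in a gap. Orient the slice $C\cap\{x=\xi\}$ as the boundary of $C\cap\{x\ge\xi\}$, so that its class is $\beta_{>\xi}-\alpha_{>\xi}$. Along the slice $\omega_0$ is positive on $TC$, so $dy-\xi\,dt$ is positive on the slice. Integrating gives $f_\beta(\xi)\ge f_\alpha(\xi)$, with equality only if the slice is empty.

Between consecutive fractions with denominator at most $Q$, the function $f_\beta-f_\alpha$ has the form $p-xq$ with integers $p$ and $|q|\le Q$, so it does not change sign there. Hence $f_\beta\ge f_\alpha$ everywhere, which is the first claim. For the second, a component of $C$ meeting the gap has its ends in the zones, so it has a nonempty regular slice in the gap.
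\end{proof}

In particular all curves miss the two outer gaps, so $U_z=0$ for $z\in\partial Y$. Fix a generic arc $\eta$ joining the two components of $\partial Y$, and put $K=K_\eta$. Fact~\ref{f:U} now says:
\begin{equation}\label{eq:null}
\text{$K$ is a chain map, and each $U_z$ is null-homotopic via some $K_{\eta'}$.}
\end{equation}

\subsection{Curves within one zone}

\begin{lemma}\label{lem:local}
If $\Pa(\alpha)=\Pa(\beta)$, then $\langle\delta\alpha,\beta\rangle=0$. If moreover $\beta$ is obtained from $\alpha$ by changing one label from $h$ to $e$, then $\langle K\alpha,\beta\rangle=1$.
\end{lemma}

\begin{proof}
Consider a current from $\alpha$ to $\beta$ with $I=1$. By Lemma~\ref{lem:energy} its nontrivial component lies in one zone, so by Lemma~\ref{lem:index} it goes from $e_w^{j-1}h_w$ to $e_w^j$. By Fact~\ref{f:low} and \eqref{eq:ind}, it has $g=0$ and $j=1$. So we are counting cylinders $C$ from $h_w$ to $e_w$ modulo translation. Put
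\[
\pi(T)=\sum_C T^{\,C\cdot(\R\times\eta)}\in\Z/2[T^{\pm1}].
\]
This is the differential of the ordinary Floer complex in the class $w$, with twisted coefficients. Floer's continuation argument \cite{F} applies to this complex: the class $w$ is primitive, the cylinders stay in the zone, and there are no spheres. Thus $\pi$ is independent of $(\phi,J)$ up to a power of $T$.

For the standard perturbation by a small Morse function with two critical points on the circle of orbits, there are exactly two cylinders, corresponding to the two gradient lines \cite[Prop.~2.2]{CFHW}. Together they form a torus which meets $\eta$ algebraically once. Hence $\pi=T^n(1+T)$, and the two coefficients in question are $\pi(1)=0$ and $\pi'(1)=1$.
\end{proof}

\subsection{The sphere through a point}

Let $\Lambda$ be a path with two primitive edges $u$ and $v$, of slopes $x_u>x_v$. Let $\Gamma$ be its rounding, with edges $\lambda_1w_1,\dots,\lambda_kw_k$, where $w_i$ is primitive of slope $x_i$. Then $x_u>x_1>\dots>x_k>x_v$. The vectors from the vertices of $\Gamma$ to the corner of $\Lambda$ are
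\[
u_0=u,\qquad u_i=u_{i-1}-\lambda_iw_i,\qquad u_k=-v .
\]
The triangle spanned by the corner and the $i$th edge of $\Gamma$ contains no lattice points except the corner and those on the edge. Therefore
\begin{equation}\label{eq:det}
\det(u_{i-1},w_i)=\det(u_i,w_i)=1,\qquad Q_\tau=\sum_i\lambda_i ,
\end{equation}
where $Q_\tau$ refers to classes from $\Gamma$ to $\Lambda$.

\begin{proposition}\label{prop:key}
Let $z$ be a generic point over a gap between $x_v$ and $x_u$. Then exactly one current from $E_\Gamma$ to $e_ue_v$ passes through $(0,z)$.
\end{proposition}

\begin{proof}
Such a current has $I=2$. By Fact~\ref{f:low} it is a connected embedded curve with one outgoing end at each $e_{w_i}$. By Fact~\ref{f:int} and \eqref{eq:det}, two distinct such curves have intersection number at most $\sum\lambda_i-\sum\lambda_i=0$, so they cannot both contain $(0,z)$. We prove existence in four steps.

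\medskip\noindent{\bf Step 1.} \emph{Ends for the unperturbed flow.}
Define $J_0$ by $J_0\partial_s=R_0$ and $J_0\partial_y=\partial_x$. A graph over the $(s,t)$ coordinates is $J_0$-holomorphic if and only if
\[
y_t=x-x_s,\qquad x_t=y_s .
\]
These equations are linear. Near the torus $x=\xi$, the Fourier modes of $(y-\xi t,\,x-\xi)$ are $(1,0)$, $(0,e^s)$, and the $t$-translates of
\begin{equation}\label{eq:mode}
e^{-\kappa s}\Big(\cos\nu t,\ -\frac{\kappa}{\nu}\sin\nu t\Big),\qquad \nu>0,\quad \kappa^2+\kappa=\nu^2 .
\end{equation}
The modes that decay as $s\to+\infty$ are exactly those of winding number at most $-1$. The others are bounded as $s\to-\infty$. So fixed outgoing ends and free incoming ends have $\mu_\tau=-1$.

An outgoing end of multiplicity $\lambda$ of a somewhere injective curve has writhe at most $1-\lambda$. Indeed, its writhe is the sum of the winding numbers of the differences between the end and its $\lambda-1$ other deck translates, and each difference is a nonzero decaying solution.

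\medskip\noindent{\bf Step 2.} \emph{A model curve.}
We construct an embedded genus zero surface $S\subset\R\times Y$ on which $\omega_0>0$. It will have a $J_0$-holomorphic outgoing end in each class $\lambda_iw_i$, and $J_0$-holomorphic incoming ends in the classes $u$ and $v$.

Set $x_0=x_u$ and $x_{k+1}=x_v$. By \eqref{eq:det}, the linear function $x\mapsto\sigma_x(u_i)$ is positive on $[x_{i+1},x_i]$, except that it vanishes at $x_u$ if $i=0$ and at $x_v$ if $i=k$. So over $(x_{i+1},x_i)$, any family of closed geodesics in the class $u_i$, one for each $x$, sweeps out an annulus on which $\omega_0>0$. The coordinate $s$ on this annulus is arbitrary. Near $x_u$ and $x_v$ we take the holomorphic annuli
\[
(x,y)=(x_u-e^s,\ x_ut),\qquad (x,y)=(x_v+e^s,\ x_vt),\qquad s\ll0 .
\]

It remains to cross $x=x_i$. Write $w_i=(p,q)$, and let $(a,b)$ be the coordinates on $T^2$ dual to the basis $(u_{i-1},w_i)$, so that $a=qy-pt$. Take the outgoing end \eqref{eq:mode} with $\xi=x_i$, $\nu=2\pi/(\lambda_iq)$ and $\kappa>0$. The functions $(a,x)$ map this end diffeomorphically onto a punctured neighborhood of $(0,x_i)$, preserving orientation. So the end is the graph of a real function $s(a,x)$ and a circle-valued function $b=G(a,x)$. The function $G$ increases by $\lambda_i$ clockwise around the puncture.

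Extend both functions over a punctured annulus around the circle $\{x=x_i\}$, giving $G$ degree $0$ on the circles $x>x_i$. Then $G$ has degree $-\lambda_i$ on the circles $x<x_i$. So the slices of the graph have classes $u_{i-1}$ and $u_i$ respectively. The form $\omega_0$ is positive on the graph if and only if
\[
\sigma_x(u_{i-1})+q\,(x_i-x)\,\partial_aG>0 .
\]
This holds near the puncture, where the graph is holomorphic, and on the rest of the circle $x=x_i$. It therefore holds on a thinner annulus. For $x\ne x_i$ the inequality is convex in $G(\cdot,x)$, and it holds for the linear function of the same degree. Using a cutoff function of $x$, we can thus make $G$ linear in $a$ near the boundary of the annulus. The graph now attaches to the families of geodesics, and this completes $S$. After a translation in $\R\times T^2$, we may assume that $(0,z)\in S$. Let $\gamma_i$ be the orbit at the $i$th outgoing end.

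Since $\omega_0>0$ on $S$, its tangent planes are graphs of linear maps $B:V\to\langle\partial_s,R_0\rangle$. The antilinear map $N=BJ_0-J_0B$ vanishes on the ends of $S$. Extend it to a compactly supported field of antilinear maps $V\to\langle\partial_s,R_0\rangle$, and let it vanish on $\langle\partial_s,R_0\rangle$. Then $J_0+N$ is an almost complex structure for which $S$ is holomorphic.

\medskip\noindent{\bf Step 3.} \emph{A deformation.}
Choose admissible structures $J^r$ for the forms $\omega_0+r\,dF\wedge dt$, $0\le r\le1$, running from $J_0$ to $J$. For a compactly supported function $\psi:\R\to[0,1]$, let $J_\psi$ be the structure which equals $J^{\psi(s)}$ at height $s$. Define a family $J(\rho)$, $\rho\in[0,\infty)$, starting from $J_0+N$, as follows.
\begin{itemize}
\item Scale $N$ down to zero.
\item Pass through the structures $J_\psi$, scaling $\psi$ up from zero to a slowly varying bump function equal to $1$ on $[-1,1]$.
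\item Make a small generic perturbation over the zones, in the interval of $s>1$ where $\psi$ varies.
\item Lengthen the plateau $\{\psi=1\}$ indefinitely in both directions.
\end{itemize}
Put $\omega_\psi=\omega_0+d(\psi F\,dt)$. These structures are tamed by $\omega_\psi+\epsilon\,ds\wedge dt$, provided that $\epsilon>0$ is small and $|\psi'|$ is small compared with $\epsilon$.

Let $\M_\rho$ be the space of connected genus zero $J(\rho)$-curves through $(0,z)$, with fixed outgoing ends at $\gamma_1^{\lambda_1},\dots,\gamma_k^{\lambda_k}$ and free incoming ends in the classes $u$ and $v$. Thus $S\in\M_0$.

These curves have uniformly bounded energy. Indeed, the integral of the exact form $\omega_\psi$ is determined by the ends, and the integral of $ds\wedge dt$ over $s_1\le s\le s_2$ is $s_2-s_1$ times the height of $\Lambda$. So by tameness the integral of $\omega_\psi$ is bounded below on the intervals where $J(\rho)$ depends on $s$. Elsewhere $\omega_\psi\ge0$ on the curve.

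Each $C\in\M_\rho$ is somewhere injective, because it has a single simple end in the class $u$. By Fact~\ref{f:int}, Step 1 and \eqref{eq:det},
\[
2\sing(C)\le-k+\sum\lambda_i+\sum(1-\lambda_i)=0,
\]
so $C$ is embedded. It has Fredholm index $2$ by Step 1 and \eqref{eq:ind}. By Fact~\ref{f:aut}, the set of $\rho$ with $\M_\rho\ne\emptyset$ is open.

\medskip\noindent{\bf Step 4.} \emph{Limits.}
Take curves in $\M_{\rho_n}$ with $\rho_n\to\rho\in[0,\infty]$, and pass to a limiting building by Fact~\ref{f:cpt}. By Lemma~\ref{lem:energy}, the paths between successive levels increase from $\Gamma$ to $\Lambda$. No path lies strictly between these two. So one level goes from $\Gamma$ to $\Lambda$, and the others miss the gaps. The former is therefore the level containing $(0,z)$.

Every nonconstant component has both incoming and outgoing ends, since orbits have positive period and the taming form is exact. In the distinguished level, a component with only one of the two incoming ends would have an outgoing end of slope $x_u$ or $x_v$, by Lemma~\ref{lem:energy}. But $\Gamma$ has no such edge. So this level is a single curve $C$.

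The part of the building above $C$ in the zone of $w_i$ is connected, because it has only one end at the top. Since the genus is zero, it is a chain of cylinders attached to a single end of $C$. The levels below $C$ also consist of cylinders, as their orbits are simple. Any of these cylinders lying in a $J_0$-level has zero $\omega_0$-area, and so covers a trivial cylinder.

If $\rho<\infty$, it follows that $C\in\M_\rho$. With Step 3, this shows that every $\M_\rho$ is nonempty. We may therefore take $\rho=\infty$, and then $C$ is a $J$-holomorphic curve through $(0,z)$.

Suppose that an outgoing end of $C$ were at $h_{w_i}^{\lambda_i}$. The chain above it would contain a cylinder from $\gamma_i^{\lambda_i}$ or $e_{w_i}^{\lambda_i}$ to $h_{w_i}^{\lambda_i}$. The underlying somewhere injective cylinder has Fredholm index $-1$. This is impossible, by the genericity of the perturbation in Step 3 and of $J$ respectively. So the outgoing ends of $C$ form $E_\Gamma$.

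Finally, \eqref{eq:ind} now says that $\ind(C)$ is the number of incoming ends of $C$ which are elliptic. The projections to $Y$ of somewhere injective curves of index at most $1$ have measure zero, so they miss the generic point $z$. Hence both incoming ends are elliptic.
\end{proof}

\subsection{The homology}

Let $\partial$, $K^*$ and $U_z^*$ be the transposes of $\delta$, $K$ and $U_z$. For a path $\Lambda$, let $CP(\Lambda)$ be the span of the generators $\alpha$ with $\Pa(\alpha)\le\Lambda$. By Lemma~\ref{lem:energy}, it is preserved by these maps and by every $K_{\eta'}^*$. Write $\Ho(\Lambda)$ for its homology with respect to $\partial$.

\begin{proposition}\label{prop:hom}
For every path $\Lambda$, the classes of $E_\Lambda$ and $H_\Lambda$ form a basis of $\Ho(\Lambda)$.
\end{proposition}

\begin{proof}
The top degree in $CP(\Lambda)$ is $D=2\#L(\Lambda)$, attained only by $E_\Lambda$. The generators of degree $D-1$ are the summands of $H_\Lambda$. By Lemma~\ref{lem:local},
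\[
\partial E_\Lambda=0,\qquad K^*E_\Lambda=H_\Lambda .
\]
So $E_\Lambda$ and $H_\Lambda$ are cycles, and neither is a boundary. It remains to show that $\dim\Ho(\Lambda)=2$. This is clear if $\Lambda$ is straight. Otherwise we use induction on $\#L(\Lambda)$.

Choose a corner $c$, cutting $\Lambda$ into paths $\Lambda_1$ and $\Lambda_2$. Let $u$ and $v$ be the primitive directions of the edges at $c$, and choose a gap between their slopes. A path $\le\Lambda$ is either $\le\Lambda\setminus c$, or passes through $c$ and is the concatenation of a path $\le\Lambda_1$ with a path $\le\Lambda_2$. By Lemma~\ref{lem:energy}, a current between two generators of the latter kind misses the gap. If it has $I=1$, then it has $I=1$ on one side of the gap and is trivial on the other. Conversely, every such union has $I=1$. So we have an exact sequence of complexes
\[
0\longrightarrow CP(\Lambda\setminus c)\longrightarrow CP(\Lambda)\longrightarrow CP(\Lambda_1)\otimes CP(\Lambda_2)\longrightarrow0 .
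\]

Take a generic point $z$ over the gap. We claim that
\begin{equation}\label{eq:U}
U_z^*E_\Lambda=E_{\Lambda\setminus c}.
\end{equation}
A term on the left has degree $D-2$, and its path cannot pass through $c$, since the current meets the gap. So it can only be $E_{\Lambda\setminus c}$. In a current contributing to this term, the nontrivial component has at most two incoming ends, both simple, by Fact~\ref{f:low} and \eqref{eq:ind}. These must be at $e_u$ and $e_v$, because both orbits have a larger exponent in $E_\Lambda$ than in $E_{\Lambda\setminus c}$. So the currents counted are exactly those of Proposition~\ref{prop:key} with trivial cylinders added. This proves \eqref{eq:U}.

By \eqref{eq:null} and \eqref{eq:U}, the cycle $E_{\Lambda\setminus c}$ is a boundary in $CP(\Lambda)$. Then so is $H_{\Lambda\setminus c}=K^*E_{\Lambda\setminus c}$. By induction these two cycles span $\Ho(\Lambda\setminus c)$, so the long exact sequence reduces to
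\[
0\longrightarrow\Ho(\Lambda)\longrightarrow\Ho(\Lambda_1)\otimes\Ho(\Lambda_2)\longrightarrow\Ho(\Lambda\setminus c)\longrightarrow0 .
\]
Thus $\dim\Ho(\Lambda)=4-2=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P/Q\notin[X_1,X_2]$, there are no generators. Otherwise $HP_*(X_1,X_2;P,Q)$ is dual to $\Ho(\Lambda_{\max})$, so it has dimension one in each of two consecutive degrees. By Lemmas~\ref{lem:energy} and~\ref{lem:local}, every labeling of $\Lambda_{\max}$ is a $\delta$-cycle. The generator $E_{\Lambda_{\max}}$ pairs to $1$ with itself, and each summand of $H_{\Lambda_{\max}}$ pairs to $1$ with $H_{\Lambda_{\max}}$. So each of these generators represents the nonzero class in its degree.
\end{proof}

\subsection{Recovering the differential}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
(a) By Lemma~\ref{lem:local}, the paths of $\alpha$ and $\beta$ differ. Consider any current with $I=1$ between generators with different paths. It consists of trivial cylinders over some $\gamma$ and a connected curve from $\alpha'$ to $\beta'$, where $\Pa(\alpha')<\Pa(\beta')$. In particular $\Pa(\beta')$ is not straight. By Fact~\ref{f:low} and \eqref{eq:ind}, $\beta'$ has either two factors, or three which are all hyperbolic. In both cases their slopes are distinct.

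Since the curve is connected, Lemma~\ref{lem:energy} shows that $\Pa(\alpha')$ passes through no corner of $\Pa(\beta')$. The equation $|\beta'|-|\alpha'|=1$ then forces the corners to be the only lattice points lost, and gives the required number of hyperbolic factors in $\alpha'$.

By Lemma~\ref{lem:index}, multiplying $\alpha'$ and $\beta'$ by an orbit of class $(p,q)$ raises $I$ by $2q(f_{\beta'}-f_{\alpha'})(p/q)$. This is positive if $p/q$ is strictly between the extreme slopes of $\beta'$, and zero otherwise. Since $I(\alpha,\beta)=I(\alpha',\beta')$, no factor of $\gamma$ has such a slope.

(b) In a corner rounding, $\alpha'$ and $\beta'$ have no common factor, so they are determined by $\alpha$ and $\beta$. By the proof of (a), adding trivial cylinders gives $\langle\delta\alpha,\beta\rangle=\langle\delta\alpha',\beta'\rangle$. So let $\Lambda$ be a path with two primitive edges $u,v$ and rounding $\Gamma$. We saw in the proof of Proposition~\ref{prop:hom} that $E_\Gamma$ and $H_\Gamma$ are boundaries in $CP(\Lambda)$.

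The generators of degree $D-1$ are $h_ue_v$ and $e_uh_v$, and their sum $H_\Lambda$ is a cycle. Hence $\partial(h_ue_v)=\partial(e_uh_v)=E_\Gamma$. The generators of degree $D-2$ are $h_uh_v$ and the cycle $E_\Gamma$. Hence $\partial(h_uh_v)=H_\Gamma$.
\end{proof}

\end{document}
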